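# Biautomatic Structures for High Dimensional Graph Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fundamental groups of the high dimensional graph manifolds of Frigerio, Lafont and Sisto. We show that the group of an irreducible graph manifold is biautomatic. In particular it is semihyperbolic, which answers a question of Frigerio. The construction applies more generally when the torus fibres of the pieces split compatibly with the gluings. Among these manifolds, the group is biautomatic exactly when a certain holonomy is finite. In dimension four this covers every graph manifold.

## 1. Introduction

A high dimensional graph manifold is built from pieces $N\times T^d$, where $N$ is a cusped hyperbolic manifold, by gluing boundary tori affinely. It is *irreducible* if the fibre subgroups on the two sides of each gluing meet trivially. (Definitions are given in Section 2.) Each piece is nonpositively curved, yet in every dimension $n\ge4$ there are irreducible graph manifolds which carry no locally CAT(0) metric [FLS]. This leads Frigerio [Fr, Problem 7.6] to ask whether the fundamental group of an irreducible graph manifold is at least semihyperbolic in the sense of [AB].

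Most of what is known concerns dimension three. There, graph manifold groups are automatic [ECHLPT] and quasi-isometric to CAT(0) groups [KL]. They are also hierarchically hyperbolic [HRSS], and hence semihyperbolic [HHP]. In higher dimensions, if every fibre is trivial, the group is hyperbolic relative to abelian subgroups and so is biautomatic [R]. There are also combination theorems which give one-sided automatic structures on graphs of groups [HHRS]. As far as we know, Frigerio's question has remained open.

In this paper we answer it by showing that *the fundamental group of every irreducible graph manifold is biautomatic* (Corollary 5.3). Irreducibility is more than we need. We call a graph manifold *split* if its fibres can be decomposed into factors so that adjacent fibres meet in a sum of common factors. Carrying a factor around loops in the manifold gives its *holonomy*. We show that the group of a split graph manifold is biautomatic if and only if it is semihyperbolic, and that this happens exactly when every holonomy group is finite (Theorems 5.2 and 5.4). It follows that the group of every four-dimensional graph manifold is biautomatic, whether or not the manifold is irreducible.

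There are two difficulties. The first is that the product structures of adjacent pieces do not match. A path therefore picks up a displacement in the fibre at each boundary torus it visits, and along two nearby paths the discrepancies might accumulate. We deal with this in Section 3 by using lexicographically least geodesics in a coned-off graph. Two such geodesics with nearby endpoints agree exactly up to their last large angle. A similar observation underlies the quasicocycles of Hull and Osin [HO].

The second difficulty is that motions in adjacent fibres commute, and there need be no invariant way to say which should come first. In Section 4 we perform them simultaneously, starting each as early as possible. This is the principle behind the normal cube paths of Niblo and Reeves [NR]. In Section 5 we check that the resulting paths form a regular language.

Some hypothesis on the gluings is necessary. If a piece is glued to itself so that the fibre is carried to itself by a matrix of infinite order, the group contains a polycyclic subgroup which is not virtually abelian, and so is not semihyperbolic. We do not give a criterion for graph manifolds which are not split.

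## 2. Background and definitions

Let $\Sigma$ be a finite alphabet, with an evaluation map $w\mapsto\overline w$ from $\Sigma^*$ onto a group $G$. Write $w(t)$ for the value of the prefix of $w$ of length $t$, or for $\overline w$ if $t$ exceeds the length of $w$. A *biautomatic structure* is a regular language $L\subset\Sigma^*$ mapping onto $G$ for which there is a constant $K$ with the following property. If $w,w'\in L$ and $\overline{w'}=s\,\overline w\,s'$, where each of $s,s'$ is trivial or a generator, then the word distance from $s\,w(t)$ to $w'(t)$ is at most $K$ for all $t$.

Biautomatic groups are semihyperbolic, and every polycyclic subgroup of a semihyperbolic group is virtually abelian ([AB]; see also [GS] and [BH, III.Γ.4]). We need nothing else about semihyperbolicity.

Fix a dimension $n$. A *piece* is a product $N\times T^d$, where $N$ is obtained by truncating the cusps of a complete non-compact hyperbolic manifold of finite volume and dimension $n-d$. All cusps are required to be toric. A *graph manifold* $M$ is a connected manifold obtained from finitely many pieces by gluing some of their boundary tori together in pairs by affine diffeomorphisms. Following [FLS], we take $n-d\ge3$, although the proofs below also allow $N$ to be a surface.

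Put $G=\pi_1(M)$. The universal cover of $M$ is a union of *chambers*, which are universal covers of pieces. Their boundary components are called *walls*. A wall lies in one or two chambers, and the incidence graph of chambers and walls is a tree $T$. The group $G$ acts on $T$ with finite quotient.

The stabilizer of a chamber $v$ is $G_v=\Lambda_v\times F_v$, where $\Lambda_v\cong\pi_1(N)$ and $F_v\cong\mathbb Z^d$ is the *fibre*. The walls of $v$ correspond to the cosets in $\Lambda_v$ of finitely many cusp subgroups. The stabilizer of a wall $c$ of $v$ is $G_c=P\times F_v\cong\mathbb Z^{n-1}$, where $P$ is a conjugate of one of these subgroups. We call $M$ *irreducible* if $F_v\cap F_w$ is trivial whenever $v$ and $w$ are distinct chambers sharing a wall.

*Definition.* A *splitting* of $M$ is a $G$-equivariant choice, for each chamber $v$, of a finite set $\mathcal D_v$ of non-trivial subgroups of $F_v$ such that:

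1. the members of $\mathcal D_v$ generate their direct sum, and this has finite index in $F_v$;
2. if $v$ and $w$ share a wall, the members of $\mathcal D_v\cap\mathcal D_w$ generate a subgroup of finite index in $F_v\cap F_w$.

We say $M$ is *split* if it has a splitting.

Let $A\in\mathcal D_v$. Consider the chambers that can be reached from $v$ while passing only through chambers $w$ with $A\in\mathcal D_w$. Together with all their walls, they span a subtree of $T$. We call $A$, together with this subtree, a *direction*, and we call the subtree its *support*. The stabilizer of the direction acts on $A$ by conjugation. Its image in $\operatorname{Aut}(A)$ is the *holonomy* of the direction.

By (1) and (2), the directions whose supports contain a wall $c$ span independent subspaces of $G_c\otimes\mathbb Q$. If they do not span the whole space, we choose a subgroup of $G_c$ spanning a complement. We count it as one more direction, with support $\{c\}$ and trivial holonomy.

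We now define the graph in which we shall work. For each chamber $v$ take a Cayley graph of $\Lambda_v$ with respect to a finite generating set, with $G_v$ acting through $\Lambda_v$. We call its vertices *ordinary*. Add a vertex for each wall of $v$, and join it to all elements of the corresponding coset. The result is the coned-off Cayley graph $\Gamma_v$.

Since $\Lambda_v$ is hyperbolic relative to its cusp subgroups, $\Gamma_v$ is Gromov hyperbolic and *fine*: each edge lies in only finitely many circuits of any given length ([Fa], [Bo], [Hr]). Let $\Gamma$ be the union of the $\Gamma_v$, glued along their common walls. These walls are cut vertices, so every circuit of $\Gamma$ lies in a single $\Gamma_v$, and $\Gamma$ is again hyperbolic and fine.

For ordinary vertices $u,u'$ in the same chamber, the *base distance* $d_0(u,u')$ is their distance in the Cayley graph. If they lie in different chambers, we put $d_0(u,u')=\infty$. If a path in $\Gamma$ passes through consecutive vertices $u,c,u'$, where $c$ is a wall, its *angle* at $c$ is $d_0(u,u')$.

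*Convention.* All choices are made on representatives of $G$-orbits and extended equivariantly. "Bounded" means bounded by a constant depending only on $M$, on these choices, and on any parameter named in the statement being proved.

## 3. Geodesics in the base

For a wall $c$ and a vertex $a\ne c$, let $N(c,a)$ be the set of neighbours of $c$ which lie on a geodesic of $\Gamma$ from $c$ to $a$. We start with a standard fact about fine hyperbolic graphs.

**Lemma 3.1.** *There is a constant $\Theta\ge1$ with the following property. If some geodesic from $a$ to $b$ misses the wall $c$, then $d_0(u,u')\le\Theta$ for all $u\in N(c,a)$ and $u'\in N(c,b)$.*

*Proof.* Choose an integer $\delta$ so that each vertex on a side of a geodesic triangle is within $\delta$ of a vertex on another side. Let $\gamma$ be the given geodesic. Let $\gamma_1$ and $\gamma_2$ be geodesics from $c$ to $a$ and $b$ through $u$ and $u'$. Let $p_i$ be the vertex of $\gamma_i$ at distance $\delta+1$ from $c$, or the endpoint of $\gamma_i$ if it is shorter than this.

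Each $p_i$ is joined, by a path of length at most $\delta$ which misses $c$, to a vertex $q_i$ on $\gamma$ or on $\gamma_{3-i}$. If some $q_i$ is on $\gamma_{3-i}$, we obtain a path from $u$ to $u'$ of length at most $4\delta$ which misses $c$. Otherwise $q_1$ and $q_2$ lie on $\gamma$ and are at most $4\delta+2$ apart, and we obtain such a path of length at most $8\delta+2$.

Thus either $u=u'$, or $u,c,u'$ are consecutive on a circuit of bounded length. There are only finitely many $G$-orbits of such circuits, and each lies in one $\Gamma_v$. ∎

Taking $a=b$ shows that each $N(c,a)$ is finite. Hence any two vertices are joined by only finitely many geodesics.

Order the neighbours of each vertex of $\Gamma$ totally and $G$-invariantly. This is possible at an ordinary vertex because its stabilizer $F_v$ fixes all its neighbours. At a wall $c$, the neighbours in each adjacent chamber $v$ form a torsor under the free abelian group $G_c/F_v$, which has an invariant order.

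Let $\rho(a,b)$ be the lexicographically least geodesic from $a$ to $b$. We call these paths *least geodesics*. They are permuted by $G$, and every subpath of a least geodesic is least.

**Lemma 3.2.** *If the path $\rho(a,c)\rho(c,b)$ has angle greater than $\Theta$ at the wall $c$, then it is $\rho(a,b)$.*

*Proof.* By Lemma 3.1, every geodesic from $a$ to $b$ passes through $c$. In particular $\rho(a,b)$ does, and its two parts are least. ∎

**Lemma 3.3.** *For each $\theta$ there is a $\theta'$ with the following property. Let $\sigma$ be a geodesic with ordinary endpoints and all angles at most $\theta$. Let $\sigma'$ be a geodesic whose endpoints are ordinary and within base distance $\theta$ of the corresponding endpoints of $\sigma$. Then all angles of $\sigma'$ are at most $\theta'$, the two lengths differ by at most $\theta'$, and*
$$d_0(\sigma_i,\sigma'_j)\le\theta'(1+|i-j|)$$
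*whenever the vertices $\sigma_i$ and $\sigma'_j$ are ordinary.*

*Proof.* For ordinary $u,u'$, let $\alpha(u,u')$ be the supremum of $d_0(z,z')$ over all walls $c$ and all $z\in N(c,u)$, $z'\in N(c,u')$. This function satisfies the triangle inequality. It bounds the angles of every geodesic from $u$ to $u'$, so
$$d_0(u,u')\le\max\{1,\alpha(u,u')\}\,d_\Gamma(u,u').$$

By Lemma 3.1, $\alpha(u,u')\le\Theta$ if $u$ and $u'$ are equal or adjacent. By the same lemma, $\alpha(u,u')\le\theta+2\Theta$ if both lie on $\sigma$. Hence $\alpha$ is bounded on the endpoints of $\sigma'$, and so the angles of $\sigma'$ are bounded. Applying the same estimate to $\sigma'$, we see that $\alpha$ is bounded on all pairs of ordinary vertices of $\sigma\cup\sigma'$.

Finally, the lengths differ by at most $2\theta$, and hyperbolicity shows that $d_\Gamma(\sigma_i,\sigma'_j)-|i-j|$ is bounded above. ∎

*Definition.* Put $D=2\Theta$. A *stop* of a path is an interior wall at which its angle is greater than $D$. In particular, a wall at which the path changes chamber is a stop.

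A path without stops lies in one $\Gamma_v$. We *code* it by the sequence of $G$-orbits of its subpaths of length two. This is a word over a finite alphabet. The stabilizer of an edge of $\Gamma_v$ acts trivially on $\Gamma_v$, so a path of length at least two is determined, up to $G$, by its code.

**Lemma 3.4.** *The codes of the least geodesics without stops form a regular language.*

*Proof.* We use the falsification argument familiar from [ECHLPT] and [NS2]. By forbidding finitely many subwords, we may restrict attention to paths whose subpaths of length at most four are least geodesics.

Suppose such a path has no stops and is not a least geodesic. Let $\sigma^+$ be its shortest initial segment which is not one, running from $a$ to $b$. Let $\sigma$ be $\sigma^+$ without its last edge, and put $\rho=\rho(a,b)$. Then $\sigma$ is a geodesic, and $\rho$ is shorter than $\sigma^+$ by at most two.

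The first ordinary vertices of $\sigma$ and $\rho$ are within base distance $\Theta$. They are equal if $a$ is ordinary, and if $a$ is a wall we apply Lemma 3.1 to the last edge of $\sigma^+$.

Their last ordinary vertices are within base distance $D$. This is clear if $b$ is ordinary. If $b$ is a wall, then $\sigma$ misses $b$, since otherwise $\sigma^+$ would end by backtracking, and we apply Lemma 3.1 to $\sigma$.

By Lemma 3.3, corresponding edges of $\sigma^+$ and $\rho$ therefore have ordinary endpoints at bounded base distance. There are finitely many $G$-orbits of such pairs of edges.

A non-deterministic finite state automaton can thus read the code of a path while guessing a competing path edge by edge. It remembers the orbit of the current pair of edges, and which path came first in the order when they diverged. It accepts if the competitor has the same endpoints as an initial segment of the input and is shorter, or is equally long and earlier. Among the paths under consideration, it accepts exactly those which are not least geodesics. The lemma follows by taking complements. ∎

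## 4. Itineraries and their lifts

In this section we assume that $M$ is split and that every direction has finite holonomy.

We first build a model space. The stabilizer $G_a$ of a vertex $a$ of $\Gamma$ is a fibre or a wall group, and so is free abelian. Attach to $a$ an affine space $E_a$ modelled on $G_a\otimes\mathbb R$. On it $G_a$ acts by translations, with one distinguished orbit of *integral* points. We do this equivariantly, so that $G$ acts freely on $X=\coprod_aE_a$. These spaces are related in two ways.

- If $u,u'$ are ordinary vertices of the same chamber $v$, a unique element of $\Lambda_v$ takes $u$ to $u'$. It gives an affine isomorphism $E_u\to E_{u'}$. These isomorphisms are closed under composition.
- If $u$ is adjacent to a wall $c$, we choose an affine embedding $E_u\to E_c$. Its linear part is induced by the inclusion $G_u\subset G_c$, and it takes integral points to integral points.

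Both families of maps are $G$-equivariant. We say that a point *corresponds* to its image under one of them. For a fixed wall $c$, the images of the $E_u$ form a locally finite family of subspaces of $E_c$.

A direction $A$ *occurs* at a vertex $a$ if $a$ is a wall in its support, or an ordinary vertex of a chamber in its support. Write $U_A=A\otimes\mathbb R$. Then $G_a\otimes\mathbb R$ is the direct sum of the $U_A$ occurring at $a$, and there are at most $n$ of these. Accordingly, $E_a$ is a product of affine spaces $E_a^A$, and each of its points has an *$A$-coordinate*.

If $A$ occurs at both ends of one of the maps above, that map identifies the two spaces of $A$-coordinates. If $A$ occurs at a wall $c$ but not at its neighbour $u$, then the $A$-coordinate is constant on the image of $E_u$ in $E_c$.

Since the holonomy is finite, we may choose norms on the $U_A$ equivariantly. Give $E_a$ the sum of these norms. Give $X$ the path metric in which corresponding points across an edge of $\Gamma$ are joined by a step of length one. Every ball in $X$ lies in a finite union of bounded subsets of the $E_a$.

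Next we choose paths in each $U_A$, as in the description of automatic structures on abelian groups in [NS1]. Take a rational convex polytope in $U_A$ which is invariant under the holonomy and has the origin in its interior. Subdivide its boundary barycentrically, and scale so that all vertices of the subdivision lie in $A$. Each $f\in U_A$ then has a unique expression
$$f=\sum_r\mu_r(f)\,r,\qquad\mu_r(f)\ge0,$$
where $r$ runs over these vertices and those with $\mu_r(f)>0$ span a simplex. For $t\ge0$ put
$$f[t]=\sum_r\min\{t,\mu_r(f)\}\,r,\qquad\tau(f)=\Big\lceil\max_r\mu_r(f)\Big\rceil .$$
Thus $f[t]$ moves from $0$ to $f$, and $\tau(f)$ is the first integer time at which it has arrived. The $\mu_r$ are continuous and piecewise linear, so $f[t]$ is a Lipschitz function of $(f,t)$.

*Definition.* Let $B\ge1$. A *$B$-itinerary* is a sequence $I=(a_0,\dots,a_m)$ of vertices of $\Gamma$ such that no wall appears twice, and such that any two consecutive terms are either ordinary vertices at base distance at most $B$, or an ordinary vertex and an adjacent wall.

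An itinerary which left the support of a direction and then returned would visit some wall twice. So each direction $A$ which occurs along $I$ does so on an interval of indices $[s(A),e(A)]$. Using consecutive terms, we identify the spaces $E_{a_i}^A$ for $i$ in this interval.

Now let $x\in E_{a_0}$ and $y\in E_{a_m}$. We define the *initial value* $x_A$ as follows. If $s(A)=0$, it is the $A$-coordinate of $x$. Otherwise $a_{s(A)}$ is a wall, and $x_A$ is the constant $A$-coordinate of the image of $E_{a_{s(A)-1}}$. The *final value* $y_A$ is defined in the same way at the other end. The *displacement* of $A$ is $f_A=y_A-x_A\in U_A$.

Define *arrival times* by $t_0=0$, $t_{m+1}=\infty$, and
$$t_{i+1}=1+\max\Big(\{t_i\}\cup\{t_{s(A)}+\tau(f_A):e(A)=i\}\Big)\qquad(0\le i<m).$$
By induction on $i$,
$$t_i=i+\max_{\mathcal C}\sum_{A\in\mathcal C}\big(\tau(f_A)-e(A)+s(A)\big),\tag{$*$}$$
where $\mathcal C$ runs over all sets of directions, possibly empty, whose intervals are pairwise disjoint and end before $i$.

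*Definition.* The *lift* of $(I,x,y)$ is the following sequence $p(0),p(1),\dots$ in $X$. For $t_i\le t<t_{i+1}$, the point $p(t)$ lies in $E_{a_i}$, and its $A$-coordinate is
$$x_A+f_A\big[t-t_{s(A)}\big]$$
for each $A$ occurring at $a_i$.

So each direction starts to move as soon as it becomes available, and the lift leaves $a_i$ as soon as the directions ending there have finished. At that moment its position corresponds to a point of $E_{a_{i+1}}$. Hence the distance from $p(t)$ to $p(t+1)$ is bounded in terms of $B$. The lift starts at $x$ and is eventually constant at $y$.

We say two lifts *$K$-fellow travel* if they are within distance $K$ at all times.

**Lemma 4.1.** *For each $B$ there is a $K$ such that two lifts of $B$-itineraries $K$-fellow travel whenever their data are related by one of the following moves.*

1. *Move $x$ or $y$ a distance at most one within its affine space.*
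2. *Insert one term between two consecutive terms.*
3. *Add one term at the beginning or the end, replacing $x$ or $y$ by a corresponding point.*
4. *Move any number of ordinary terms, each lying between two ordinary terms, each by base distance at most $B$.*

*Proof.* Call the lifts before and after the move $p$ and $p'$. Move (4) changes no displacement and no arrival time, so $p'(t)$ corresponds to $p(t)$ and lies within distance $B$ of it.

If move (3) adds a term at the end, the old displacements and arrival times are unchanged, and any new direction has displacement zero. So again $p'(t)$ is equal to $p(t)$ or corresponds to it.

In the remaining cases, a direction is *new* if it occurs only at the added term. We claim:

(a) New directions have bounded displacement.

(b) Only boundedly many old displacements change, each by a bounded amount.

(c) If $A$ occurs at an old term $a_i$, its initial value, regarded as a point of $E_{a_i}^A$, changes by a bounded amount.

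For moves (1) and (3) these are immediate. In move (2), the inserted term and its two neighbours form one of finitely many $G$-orbits of triples. Indeed, either all three are ordinary and close in base distance, or they consist of a wall and two of its neighbours at base distance at most $B$. The identifications of coordinates across this triple therefore change by bounded translations. Likewise the initial and final values of directions starting or ending within it change by bounded amounts, and new directions have bounded displacement. Nothing else changes, so the claim follows.

The move does not affect whether two old directions have disjoint intervals, or whether an old direction ends before a given old term. It changes $e(A)-s(A)$ for at most $n$ directions, each by one. So by (a), (b) and $(*)$, the arrival time at each old term changes by a bounded amount. The same holds for the time at which each old direction starts. The directions ending at an old term are the same for $p$ and $p'$, so the time of departure from that term also changes by a bounded amount.

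Now suppose $p(t)\in E_{a_i}$. There is a time $t'$, with $|t-t'|$ bounded, at which $p'$ is at the same term $a_i$. By (b), (c) and the Lipschitz property of $f[t]$, the coordinates of $p(t)$ and $p'(t')$ are boundedly close. Since $p'$ has bounded speed, $p(t)$ is boundedly close to $p'(t)$. ∎

*Definition.* Let $I(a,b)$ be the sequence obtained from $\rho(a,b)$ by replacing each interior wall which is not a stop by the vertex preceding it. This is a $D$-itinerary. For $x\in E_a$ and $y\in E_b$, the *normal path* $p_{x,y}$ is the lift of $(I(a,b),x,y)$.

Normal paths are equivariant: $g\,p_{x,y}=p_{gx,gy}$ for $g\in G$.

**Proposition 4.2.** *There is a $K$ with the following property. Suppose $y$ and $y'$ are within distance one in the same affine space, or are corresponding points across an edge of $\Gamma$. Then for every $x$, the paths $p_{x,y}$ and $p_{x,y'}$ $K$-fellow travel, and so do $p_{y,x}$ and $p_{y',x}$.*

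*Proof.* The first case is move (1). So let $x\in E_a$, $y\in E_b$ and $y'\in E_{b'}$, where $b$ and $b'$ are adjacent. We may assume $b$ is ordinary. We will pass from $(I(a,b),x,y)$ to $(I(a,b'),x,y')$ by a bounded number of moves and their inverses, through $B$-itineraries with $B$ bounded. Note that a wall which was omitted in forming an itinerary can be restored by two moves: delete the repeated term and insert the wall.

Put $\rho=\rho(a,b)$ and $\rho'=\rho(a,b')$. If $b'$ lies on $\rho$, or $b$ lies on $\rho'$, then one of these geodesics is the other with an edge added. After restoring at most one wall, the two itineraries differ by move (3). So we assume that neither happens.

Let $c$ be a stop of either geodesic. Then $c$ is neither $b$ nor $b'$. By Lemma 3.1, applied to the edge $bb'$, the second vertices of $\rho(c,b)$ and $\rho(c,b')$ are within base distance $\Theta$. One of the paths $\rho(a,c)\rho(c,b)$ and $\rho(a,c)\rho(c,b')$ has angle greater than $2\Theta$ at $c$, so both have angle greater than $\Theta$ there. By Lemma 3.2 they are $\rho$ and $\rho'$.

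Thus every stop of either geodesic lies on both, and the two geodesics agree up to it. Let $c$ be the last such stop, or put $c=a$ if there is none. After restoring $c$ if necessary, the two itineraries agree up to and including $c$.

Let $\sigma$ be the part of $\rho$ from the first ordinary vertex at or after $c$ to its last ordinary vertex. Define $\sigma'$ from $\rho'$ in the same way. Neither has a stop. Their initial vertices are equal if $c$ is ordinary, and are within base distance $\Theta$ if $c$ is a wall. Their terminal vertices are adjacent if $b'$ is ordinary. If $b'$ is a wall, they are within base distance $\Theta$, by Lemma 3.1 applied to $\rho$, which misses $b'$.

So Lemma 3.3 applies to $\sigma$ and $\sigma'$. Let $J$ and $J'$ be the corresponding runs of ordinary terms in the two itineraries. Their lengths differ by a bounded amount, and terms whose positions differ by a bounded amount are at bounded base distance.

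Now add $b'$ to the end of the first itinerary by move (3). With at most two insertions, make its final run of ordinary terms begin and end with the same vertices as $J'$. With a bounded number of insertions of repeated terms, in one itinerary or the other, give the two runs the same length. The itineraries then differ by move (4). Lemma 4.1 now shows that $p_{x,y}$ and $p_{x,y'}$ fellow travel.

This argument used only Lemmas 3.1–3.3, Lemma 4.1, and the fact that subpaths of least geodesics are least. Each of these treats the two ends of a path alike. Reading all paths from the other end therefore gives the statement for $p_{y,x}$ and $p_{y',x}$. ∎

## 5. The biautomatic structure

We keep the assumptions of Section 4. Fix an ordinary vertex $a_*$ and an integral point $o\in E_{a_*}$. We consider the normal paths $p_{o,go}$ for $g\in G$. We end each one at the first time when it has reached the last term of its itinerary and all directions have finished.

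These paths lie in a discrete set. There is an integer $k$ such that, whenever $A$ occurs at $a$, the $A$-coordinates of the integral points of $E_a$ lie in one coset of $\frac1kA$. Our identifications preserve these cosets, so every displacement $f_A$ of $p_{o,go}$ lies in $\frac1kA$.

Hence there is a multiple $k'$ of $k$ such that all the numbers $\mu_r(f_A)$ lie in $\frac1{k'}\mathbb Z$. Let $X_0$ be the set of points of $X$ each of whose $A$-coordinates differs from that of an integral point by an element of $\frac1{k'}A$. Then our paths lie in $X_0$. The group $G$ acts freely on $X_0$ with finitely many orbits, and every ball meets $X_0$ in a finite set.

To each time $t$ on a normal path we associate a pair $(z_t,b_t)$. Here $z_t=p(t)$, and $b_t$ is the vertex of the underlying least geodesic with the current index. So either $z_t\in E_{b_t}$, or $b_t$ is an omitted wall and $z_t$ lies over one of its neighbours. A *step* consists of two consecutive pairs. It is *waiting* if $b_{t+1}=b_t$, and *advancing* otherwise.

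Let $\Sigma$ be the finite set of $G$-orbits of steps which occur in the paths $p_{o,go}$. Each of these paths spells a word in $\Sigma^*$. Let $L$ be the set of these words.

**Lemma 5.1.** *The language $L$ is regular.*

*Proof.* Consider the words in which consecutive letters fit together, and whose first and last pairs are in the orbit of $(o,a_*)$. They form a regular language. Since $G$ acts freely on $X_0$, each such word determines a unique sequence $(z_t,b_t)$ starting at $(o,a_*)$. Let $\rho$ be the path in $\Gamma$ traced by the $b_t$. Say that a wall $b_t$ is *entered* if $z_t\in E_{b_t}$. At any other wall, $\rho$ has angle at most $D$, since this is true of the letters of $\Sigma$.

If $A$ occurs at the vertices under both $z_t$ and $z_{t+1}$, the step has an *$A$-increment* $\xi\in U_A$, namely the difference of the two $A$-coordinates. By the choice of $\Sigma$, it satisfies $\mu_r(\xi)\le1$ for all $r$. We claim that the word lies in $L$ if and only if the following hold.

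(i) If $\xi,\xi'$ are the $A$-increments of consecutive steps and $\mu_r(\xi')>0$, then $\mu_r(\xi)=1$.

(ii) In each waiting step, there is a non-zero increment in some direction which *ends* at the current vertex. This means that the direction does not occur at the vertex of $\Gamma$ over which the path lies after its next advancing step, or that there is no further advancing step.

(iii) Every entered wall is a stop of $\rho$.

(iv) The entered walls cut $\rho$ into least geodesics.

Words of $L$ satisfy these conditions by construction. Conversely, suppose they hold. By (iii), (iv) and repeated use of Lemma 3.2, $\rho$ is a least geodesic. Its stops are exactly the entered walls, so the points $z_t$ follow its itinerary.

Let $\xi_0,\dots,\xi_{l-1}$ be the increments of a direction $A$. The letters of $\Sigma$ pass onto and off walls at the initial and final values defined in Section 4, so $\sum_j\xi_j=f_A$. By (i), all the $\xi_j$ lie in the cone on one simplex, and each sequence $\mu_r(\xi_0),\mu_r(\xi_1),\dots$ consists of ones, then at most one fraction, then zeros. Hence
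$$\xi_j=f_A[j+1]-f_A[j],\qquad\tau(f_A)\le l,$$
and $\xi_j\ne0$ exactly when $j<\tau(f_A)$. So the sequence leaves no term before the directions ending there have finished. By (ii), it stays no longer than this. By induction it has the arrival times of the normal path, and therefore it is the normal path. This proves the claim.

It remains to check that the conditions are regular. Condition (i) concerns two consecutive letters. For (ii), an automaton guesses on arrival at each vertex which directions will end there, and verifies its guess on departure.

Assume (i) and (ii). Condition (iii) is automatic where $\rho$ changes chamber. Suppose $\rho$ enters a wall and returns to the same chamber. The directions ending at that wall then also start there. So a long wait forces one of them to have a large displacement, and this forces the angle to exceed $D$, since there are only finitely many orbits of triples $u,c,u'$ with angle at most $D$. Thus (iii) amounts to forbidding finitely many subwords.

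Finally, by (ii), there is no waiting at an interior vertex of any of the subpaths in (iv). Their codes can therefore be read off from pairs of consecutive letters, and (iv) is regular by Lemma 3.4. ∎

**Theorem 5.2.** *If $M$ is a split graph manifold and every direction has finite holonomy, then $\pi_1(M)$ is biautomatic.*

*Proof.* Choose representatives for the $G$-orbits in $X_0$, including $o$. For $z\in X_0$, let $h(z)$ be the unique element of $G$ taking one of these representatives to $z$. Thus $h(gz)=g\,h(z)$. Evaluate the letter given by a step from $z$ to $z'$ as $h(z)^{-1}h(z')$. This depends only on the orbit of the step.

If $w\in L$ is the word of $p_{o,go}$, then $w(t)=h(p_{o,go}(t))$ and $\overline w=g$. So $L$ is a regular language which bijects to $G$. We may add formal inverses to $\Sigma$ without changing $L$.

For each generator $s$, fix a finite chain of points from $o$ to $so$ in which consecutive points are related as in Proposition 4.2. Applying that proposition along translates of these chains, we find that
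$$s\,p_{o,go}=p_{so,sgo},\qquad p_{o,sgo},\qquad p_{o,sgs'o}$$
fellow travel with a uniform constant, for all $g\in G$ and all $s,s'$ which are trivial or generators.

There are only finitely many $G$-orbits of pairs in $X_0$ within any given distance. So applying $h$ turns this into a uniform bound in the word metric. Hence $L$ is a biautomatic structure. ∎

**Corollary 5.3.** *The fundamental group of a graph manifold $M$ is biautomatic, and hence semihyperbolic, in each of the following cases:*

1. *$M$ is irreducible;*
2. *every fibre has rank at most one, and in particular whenever $M$ has dimension four.*

*Proof.* Take $\mathcal D_v=\{F_v\}$ if $F_v$ is non-trivial, and $\mathcal D_v=\emptyset$ otherwise.

In case (1) this is a splitting, and the support of $F_v$ contains only the chamber $v$. Its stabilizer $G_v$ centralizes $F_v$, so the holonomy is trivial.

In case (2), adjacent fibres are direct summands of rank at most one in the same wall group. They are therefore equal or meet trivially, so again we have a splitting. Each holonomy group is trivial or lies in $\operatorname{Aut}(\mathbb Z)$, and so is finite. In dimension four, the condition $n-d\ge3$ gives $d\le1$. ∎

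**Theorem 5.4.** *For a split graph manifold $M$, the following are equivalent.*

1. *Every direction has finite holonomy.*
2. *$\pi_1(M)$ is biautomatic.*
3. *$\pi_1(M)$ is semihyperbolic.*
4. *Every polycyclic subgroup of $\pi_1(M)$ is virtually abelian.*

*Proof.* Theorem 5.2 shows that (1) implies (2). The implications from (2) to (3) and from (3) to (4) were recalled in Section 2.

Suppose a direction $A$ has infinite holonomy. Since $\operatorname{Aut}(A)\cong GL(r,\mathbb Z)$ is virtually torsion free, some $g\in G$ normalizes $A$ and acts on it with infinite order. The group $\langle A,g\rangle$ is polycyclic. If it were virtually abelian, a non-zero power of $g$ would centralize a subgroup of finite index in $A$, and hence all of $A$. This is impossible, so (4) fails. ∎

*Remark.* Suppose $M$ is obtained from a single piece $N\times T^d$ by gluing two boundary tori so that the fibre is carried to itself by a matrix $Q\in GL(d,\mathbb Z)$. Then the fibre is a direction whose support is all of $T$ and whose holonomy is $\langle Q\rangle$. So $\pi_1(M)$ is biautomatic exactly when $Q$ has finite order, whatever the rest of the gluing matrix may be.
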